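\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\dob}{\mathcal D^{1,2}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\rule{2mm}{2mm}\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp conditions for a critical equation with Hardy potential]
{Sharp conditions for existence and multiplicity in a critical
equation with Hardy potential in $\RN$}
\author{Claude}
\date{Autonomous unpublished manuscript}

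\begin{abstract}
Abdellaoui, Felli and Peral proved that, for small $\la>0$, the number of solutions of
$$
-\Delta u=\frac{\la}{|x|^2}u+k(x)u^{2^*-1},\qquad u>0,\qquad u\in\dob(\RN),
$$
is at least the category of the set of maxima of $k$, if $k$ is flat there of some
order larger than two. We find the optimal flatness. At distance $r$ from the maxima, $k$
may drop by $o(r)$ if $N=3$, by $o(r^2\log\frac1r)$ if $N=4$, and by $o(r^2)$ if $N\ge5$.
With $O$ in place of $o$ there may be no solution at all. We also obtain $2^m-1$ solutions
from $m$ local maxima of orders strictly between $2$ and $N-2$, and we show that the
multiplicity result does not extend to all $\la$ below the Hardy constant.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u=\dfrac{\la}{|x|^2}u+k(x)u^{2^*-1},\quad x\in\RN,\\[4pt]
u>0\text{ in }\RN\setminus\{0\},\quad u\in\dob(\RN),
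\end{cases}
\end{equation}
where $N\ge3$, $2^*=\frac{2N}{N-2}$, $0<\la<\Lambda_N=\frac{(N-2)^2}4$, and $k$ is bounded and
continuous. The space $\dob(\RN)$ is the completion of $C_0^\infty(\RN)$ for the norm
$\|u\|=\|\nabla u\|_2$.

The solutions for $k\equiv1$ were classified by Terracini \cite{T}, and coefficients close to a
constant were treated by Felli and Schneider \cite{FS1}. Smets \cite{SM} proved existence for
$N=4$ when $k$ is positive, of class $C^2$, and $k(0)=k(\infty)$. Multiplicity is due to
Abdellaoui, Felli and Peral \cite[Theorems 3.13 and 4.5]{AFP}. They take $k\ge0$ with
\begin{equation}\label{K0}
\|k\|_\infty>\max\Big\{k(0),\ \limsup_{|x|\to\infty}k(x)\Big\},
\end{equation}
and assume that on the set $\Cc(k)$ of maximum points
\begin{equation}\label{K2}
k(a)-k(x)=o(|x-a|^\theta)\quad\text{as }x\to a\in\Cc(k),\qquad\text{for some }\theta\in(2,N).
\end{equation}
(Their proof uses \eqref{K2} uniformly in $a$, and we understand it in this way.) For small
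$\la$ they find at least $\cat_{\Cc_\delta(k)}\Cc(k)$ solutions, where $\Cc_\delta(k)$ is the
closed $\delta$-neighbourhood of $\Cc(k)$. If $\Cc(k)$ is finite, one solution concentrates at
each of its points. Later Felli and Pistoia \cite{FP} constructed solutions which blow up at
suitable critical points of $k$ as $\la\to0$. A priori estimates for related weighted equations,
with exponent below $2^*$, are proved in \cite{FS2}. On bounded domains, with $\la u$ in place of
the Hardy term, Cao and Noussair \cite{CN} obtained one solution for each flat maximum, and Duan
and Tian \cite{DT} studied solutions with several peaks.

Condition \eqref{K2} excludes nondegenerate maxima in every dimension. One would like to know
whether the theorem of \cite{AFP} holds without it, and whether it holds for all
$\la\in(0,\Lambda_N)$. We answer both questions. The right scale of flatness is
\begin{equation}\label{omega}
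\omega(r)=\begin{cases}r&\text{if }N=3,\\ r^2\log(e+1/r)&\text{if }N=4,\\ r^2&\text{if }N\ge5.\end{cases}
\end{equation}
Our main result is that {\it the category bound holds as soon as
$$
\max k-k(x)=o\big(\omega(\dist(x,\Cc(k)))\big),
$$
whereas, in every dimension, with $O$ in place of $o$ problem \eqref{P} may have no solution for
any small $\la$.} In particular, a smooth $k$ needs no flatness assumption if $N=3$ or $N=4$. The
existence statement does not require \eqref{K0}, allows $k$ to change sign, and applies to local
maxima under an integral condition which is automatic for global ones. The answer to the second
question is negative in every dimension.

The paper is arranged in the following way. Section 2 contains two nonexistence results, both
valid without any bound on the energy. Theorem \ref{th:non0} concerns small $\la$ and maxima that
are not flat enough. Theorem \ref{th:non1} concerns $\la$ close to $\Lambda_N$ and
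$k(0)\ne k(\infty)$; it also shows that the equality assumed by Smets is necessary for
solvability in the whole range. Section 3 is about isolated maximum points. Theorem \ref{th:iff}
gives a necessary and sufficient condition, for a merely continuous $k$, for the existence of
solutions which concentrate at such a point below the energy of a bubble. Theorem \ref{th:multi}
produces $2^m-1$ solutions, instead of $m$, from $m$ maxima of orders in $(2,N-2)$, and Theorem
\ref{th:nomulti} shows that the exponent $N-2$ is the right one for this construction. In Section
4 we treat compact sets of maxima and prove the category bound, Theorem \ref{th:cat}.

For existence we replace the concentration-compactness method of \cite{AFP} by the finite
dimensional reduction of Bahri \cite{B}, Rey \cite{R} and Ambrosetti and Badiale \cite{AB}. We use
two-sided bounds for the reduced energy instead of an expansion, so that $k$ need not be smooth.
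The three cases in \eqref{omega} are those found by Brezis and Nirenberg \cite{BN}; for the Hardy
term compare the appendix of \cite{SM}. The blow-up argument of Section 2 rests on Schoen's idea
of reading the sign of a mass from a local Pohozaev identity, as developed by Y.Y. Li \cite{Li} and
Druet \cite{D}. The role of the exponent $N-2$ is familiar from the scalar curvature problem, see
\cite{Li} and \cite{CNY}.

\section{Nonexistence results}

We write $q=2^*$, $p=q-1$, $q'=q/p$ and $\dob=\dob(\RN)$. Integrals without a domain are over
$\RN$, and $c,C$ are positive constants which may change from line to line. The Hardy inequality
reads
$$
H(u):=\int\frac{u^2}{|x|^2}\le\Lambda_N^{-1}\|u\|^2,\qquad u\in\dob .
$$
The function $\omega$ is increasing and $\omega(tr)\le t^2\omega(r)$ for $t\ge1$. Set
$$
U_{\mu,y}(x)=A_N\Big(\frac{\mu}{\mu^2+|x-y|^2}\Big)^{\frac{N-2}2},\qquad A_N=(N(N-2))^{\frac{N-2}4}.
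$$
We shall use the following known facts.
\begin{enumerate}
\item The functions $U_{\mu,y}$ are exactly the positive classical solutions of $-\Delta U=U^p$ in
$\RN$, see \cite{CGS}. Moreover $\|U_{\mu,y}\|^2=\int U_{\mu,y}^q=S^{N/2}$, where $S$ is the Sobolev
constant.
\item The solutions in $\dob$ of $-\Delta v=pU_{\mu,y}^{p-1}v$ are the linear combinations of the
derivatives of $U_{\mu,y}$ with respect to $\mu$ and $y$, see \cite{R}, \cite{BE}.
\item By the Brezis--Kato argument \cite{BK}, a nonnegative solution $u\in\dob$ of the equation in
\eqref{P} belongs to $W^{2,s}_{loc}(\RN\setminus\{0\})$ for all $s<\infty$. If $r\le|x|/2$ and
$\|u\|_{L^q(B_r(x))}$ is smaller than a constant depending on $N$ and $\|k\|_\infty$, then
$r^{\frac{N-2}2}u(x)\le C\|u\|_{L^q(B_r(x))}$.
\item If $k\ge0$, every solution satisfies $u=G*(\la|x|^{-2}u+ku^p)$, where $G$ is the fundamental
solution of $-\Delta$.
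\end{enumerate}

\subsection{Small values of $\la$}
In this subsection we assume
\begin{itemize}
\item[$(N0)$] $k\ge0$, $k\in W^{1,1}(\RN)$, the support of $k$ is a compact subset of
$\RN\setminus\{0\}$, and there are $a\in\RN$ and $c_0>0$ such that $k(a)>0$ and
$$(x-a)\cdot\nabla k(x)\le-c_0\,\omega(|x-a|)\,k(x)\quad\text{a.e.}$$
\end{itemize}
For $\la=0$ this is the usual Pohozaev obstruction centered at $a$. For $\la>0$ the Hardy term
adds an error to the identity, and we must control it for all solutions. Given a solution $u$, put
$$
f=ku^p,\qquad u_0=G*f,\qquad Q(u)=\int\omega(|x-a|)\,k\,u^q .
$$
Then $0\le u_0\le u$ and $-\Delta(u-u_0)=\la|x|^{-2}u$, so the Hardy inequality gives
\begin{equation}\label{u0}
\|u-u_0\|\le C\la H(u)^{1/2}.
\end{equation}

\begin{Lemma}\label{lm:HQ}
Assume $(N0)$. There is a constant $C$ such that $H(u)\le CQ(u)$ for all small $\la$ and all
solutions $u$ of \eqref{P}.
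\end{Lemma}
\begin{pf}
{\it Case $N\ge5$.} Let $R=|a|/2$ and $\psi=\min\{|x-a|,R\}$. Testing the equation with $\psi^2u$
and using the Hardy inequality with poles $a$ and $0$, we get
$$
\|\psi u\|^2=\int_{B_R(a)}\frac{(\psi u)^2}{|x-a|^2}+\la H(\psi u)+\int\psi^2ku^q
\le\frac{1+\la}{\Lambda_N}\|\psi u\|^2+Q(u).
$$
Since $\Lambda_N\ge9/4$, we have $\|\psi u\|^2\le9Q(u)$ for $\la\le1$. Hence
$$
H(u)\le C\int_{B_R(a)}u^2+CH(\psi u)\le C\|\psi u\|^2\le CQ(u).
$$

{\it Case $N=3,4$.} By \eqref{u0}, $H(u)\le4H(u_0)$ for small $\la$, so it suffices to bound
$H(u_0)$. On a ball $B$ of radius $r$ we have $u\ge u_0\ge cr^{2-N}\int_Bf$. Inserting this in
$f=ku^p$ gives
$$
\Big(\int_Bf\Big)^{p-1}\int_Bk\le Cr^{N+2}.
$$
Fix $d$ such that $k\ge k(a)/2$ in $B_{2d}(a)$. It follows that
\begin{equation}\label{morrey}
\ell:=\int f\le C,\qquad \int_{B_r(x)}f\le Cr^{\frac{N-2}2}\quad\text{for all }x\in B_d(a),\ r>0 .
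\end{equation}
Let $s=\ell^{2/(N-2)}$ and $r=c_1s$, with $c_1\in(0,1)$ fixed so that \eqref{morrey} gives
$\int_{B_r(a)}f\le\ell/2$. We have $\int_{|x|>r}\omega(|x|)^{-p}\le Cr^N\omega(r)^{-p}$. For $N=3$
this is a direct computation, and for $N=4$ it holds because $t^{-3/2}\omega(t)$ is increasing. By
H\"older's inequality,
$$
2^{-q}s^N\le\Big(\int_{|x-a|>r}ku^p\Big)^q\le CQ(u)^p\,r^N\omega(r)^{-p},
$$
and therefore
\begin{equation}\label{Qlow}
\omega(s)\le CQ(u).
\end{equation}
Now $H(u_0)=\iint\mathcal K(x,y)f(x)f(y)\,dx\,dy$, where
$\mathcal K(x,y)=\int G(z-x)G(z-y)|z|^{-2}dz$. For $N=3$ this kernel is bounded on
$\supp k\times\supp k$, so $H(u_0)\le C\ell^2=C\omega(s)$ and we are done.

For $N=4$ we have $s=\ell$, and $\mathcal K(x,y)\le C\log(e+1/|x-y|)$ on the same set. Write
$f=f_1+f_2$, where $f_1=f$ in $B_d(a)$ and $f_1=0$ elsewhere. By \eqref{morrey},
$$
H(G*f_1)\le C\ell\Big(\ell+\int_0^1\min\{\ell,t\}\frac{dt}t\Big)\le C\omega(\ell).
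$$
Since $\mathcal K\in L^6(\supp k\times\supp k)$, interpolation gives
$$
H(G*f_2)\le C\|f_2\|_{6/5}^2\le C\ell^{2/3}\int_{|x-a|\ge d}k^{4/3}u^4\le CQ(u).
$$
Together with \eqref{Qlow}, this proves the lemma.
\end{pf}

\begin{Theorem}\label{th:non0}
If $(N0)$ holds, there exists $\la_1>0$ such that \eqref{P} has no solution for $0<\la<\la_1$.
\end{Theorem}
\begin{pf}
Let $u$ be a solution and let $\mathcal T(u)=\nabla u\otimes\nabla u-\frac12|\nabla u|^2\,\mathrm{Id}$, so that
$\dive\mathcal T(u)=\Delta u\,\nabla u$. For a smooth vector field $X$ with compact support in
$\RN\setminus\{0\}$, multiplying the equation by $X\cdot\nabla u$ gives
\begin{equation}\label{stress}
\int\mathcal T(u):DX=-\frac\la2\int\dive\Big(\frac X{|x|^2}\Big)u^2-\frac1q\int\dive(kX)\,u^q .
\end{equation}
Cutting off near $0$ and $\infty$ and using dominated convergence, we extend \eqref{stress} to
smooth fields with $|X|\le C|x|$ and $|DX|\le C$.

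Choose $d$ such that $B_{2d}(0)$ does not meet $\supp k$, and $\chi\in C_0^\infty(B_d(0))$ equal to $1$
near $0$. Take $X=x-a+\chi a$. As $\|u\|^2=\la H(u)+\int ku^q$, identity \eqref{stress} becomes
$$
-\frac1q\int(x-a)\cdot\nabla k\;u^q=\int\mathcal T(u):D(\chi a)+O(\la H(u)).
$$
The function $u_0$ is harmonic in $B_{2d}(0)$. Hence $\int\mathcal T(u_0):D(\chi a)=0$, and
$$\|\nabla u_0\|_{L^2(B_d(0))}\le C\|u_0\|_{L^2(B_{2d}(0))}\le CH(u)^{1/2}.$$
By \eqref{u0} we deduce $\int\mathcal T(u):D(\chi a)=O(\la H(u))$. Thus $(N0)$ and Lemma \ref{lm:HQ} yield
$Q(u)\le C\la H(u)\le C\la Q(u)$. Since $0<Q(u)<\infty$, this is impossible for small $\la$.
\end{pf}

\subsection{A blow-up lemma}
The next lemma will be used twice. Since we only look at the highest bubble, no bound on the
energy is needed.

\begin{Lemma}\label{lm:blow}
Let $u_n$ solve \eqref{P} with $\la=\la_n$ and $k=k_n\ge0$. Let $x_n\to x_0$ and $0<5d<|x_0|$. Suppose
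that $k_n$ converges in $C^1(\overline B_{4d}(x_0))$ to a positive function, that $k_n(x_n)=1$, that
$x_n$ maximizes $|x|^{\frac{N-2}2}u_n$ in $B_{4d}(x_0)$, and that
$u_n(x_n)=:A_N\mu_n^{-\frac{N-2}2}\to\infty$. Assume also one of the following conditions:
\begin{itemize}
\item[$(A)$] $u_n(x_n)\inf_{B_d(x_n)}u_n\to\infty$;
\item[$(B)$] $\la_n\to0$ and $u_n(x_n)\int_{|x-x_n|>d}|x-x_n|^{2-N}k_nu_n^p\ge c$.
\end{itemize}
Then $\mu_n^{\frac{N-2}2}u_n(x_n+\mu_n\,\cdot)\to U_{1,0}$ locally uniformly. Moreover, along a
subsequence, there are $r_n\in(0,d]$ with $r_n/\mu_n\to\infty$, and with $r_n\to0$ in case $(A)$, such
that $u_n\le2U_{\mu_n,x_n}$ in $B_n=B_{r_n/4}(x_n)$ and, for $\sigma_n=(\mu_n/r_n)^{N-2}$,
\begin{gather}
\Big|\int_{B_n}\nabla k_n\,u_n^q\Big|\le C\Big(\la_n\int_{B_n}u_n^2+\frac{\sigma_n}{r_n}\Big),\label{poh1}\\
\frac1q\int_{B_n}(x-x_n)\cdot\nabla k_n\,u_n^q+\la_n\int_{B_n}\frac{x\cdot x_n}{|x|^4}u_n^2\le-c\,\sigma_n .\label{poh2}
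\end{gather}
\end{Lemma}
\begin{pf}
By elliptic estimates, the rescaled functions converge along subsequences to a solution of
$-\Delta U=U^p$ with maximum $A_N$ at the origin. This solution is $U_{1,0}$. Let
$$
r_n=\sup\{r\le d:\ u_n\le2U_{\mu_n,x_n}\text{ in }B_r(x_n)\}.
$$
Then $r_n/\mu_n\to\infty$. On $\partial B_{r_n}(x_n)$ we have $u_n(x_n)u_n\le Cr_n^{2-N}$, so $r_n\to0$ in
case $(A)$. In both cases $\la_nr_n^2\to0$. Set
$$
h_n(x)=r_n^{N-2}\mu_n^{-\frac{N-2}2}u_n(x_n+r_nx),\qquad f_n=-\Delta h_n\ge0 .
$$
Write $h_n=g_n+b_n$, where $g_n$ and $b_n$ are the Newtonian potentials of the restrictions of $f_n$
to $\{|x|<\frac12\}$ and to $\{|x|\ge\frac12\}$. For $|x|<1$,
$$
f_n(x)\le C\la_nr_n^2|x|^{2-N}+C(\mu_n/r_n)^2|x|^{-N-2},
$$
and $\int_{|x|<1/2}f_n\to\int U_{1,0}^p$ by dominated convergence. Since $U_{1,0}=G*U_{1,0}^p$, it follows
that $g_n\to A_N|x|^{2-N}$ in $C^1_{loc}(\RN\setminus\{0\})$. In $\{|x|<\frac12\}$ the functions $b_n$ are
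harmonic and $0\le b_n\le2A_N|x|^{2-N}$. Along a subsequence they converge there, locally in $C^1$, to a
harmonic function $b\ge0$.

We claim that $b(0)>0$. If $r_n=d$ for infinitely many $n$, we are in case $(B)$, and the claim follows
from the lower bound assumed there. Otherwise $u_n$ touches $2U_{\mu_n,x_n}$ on $\partial B_{r_n}(x_n)$, so
there are points $\eta_n$ with
\begin{equation}\label{touch}
|\eta_n|=1,\qquad h_n(\eta_n)\to2A_N,\qquad b_n(\eta_n)\to A_N .
\end{equation}
Suppose that $b(0)=0$, that is,
\begin{equation}\label{nomass}
\int_{|x|\ge1/2}|x|^{2-N}f_n\to0 .
\end{equation}
Let $\mathcal A_n=\{r_n/2<|x-x_n|<3r_n\}$, and let $x_n'$ maximize
$\dist(x,\partial\mathcal A_n)\,u_n(x)^{2/(N-2)}$ in $\mathcal A_n$. Assume that the maximum is at least $2$, and
put $\nu_n=u_n(x_n')^{-2/(N-2)}$. Then $B_{\nu_n}(x_n')\subset\mathcal A_n$ and $u_n^{p-1}\le4\nu_n^{-2}$ in this
ball. By the Harnack inequality and the maximality of $x_n$,
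$$
\int_{\mathcal A_n}k_nu_n^p\ge c\,\nu_n^Nu_n(x_n')^p=\frac c{u_n(x_n')}\ge c\,\mu_n^{\frac{N-2}2}.
$$
This gives $\int_{1/2<|x|<3}f_n\ge c$, which \eqref{nomass} excludes for large $n$. So the maximum is
less than $2$, and $f_n/h_n$ is locally bounded in $\{\frac12<|x|<3\}$, uniformly in $n$. Since
$h_n\le2A_N$ on the unit sphere, the Harnack inequality shows that $h_n$ and $f_n$ are uniformly bounded
near that sphere. Then $b_n(\eta_n)\le C\eps^2+C_\eps b_n(0)$ for every small $\eps$. This contradicts
\eqref{touch}, and the claim is proved.

Let $F_n=\frac{\la_n}2|x|^{-2}u_n^2+\frac1qk_nu_n^q$. For a ball $B$ of radius $r$ put
$$
\mathcal P(v,B)=\int_{\partial B}\Big(r(\partial_\nu v)^2-\frac r2|\nabla v|^2+\frac{N-2}2v\,\partial_\nu v\Big).
$$
Multiplying the equation by $(x-x_n)\cdot\nabla u_n+\frac{N-2}2u_n$, we find that the left side of
\eqref{poh2} equals
$$
\mathcal P(u_n,B_n)+\frac{r_n}4\int_{\partial B_n}F_n=\sigma_n\big(\mathcal P(h,B_{1/4}(0))+o(1)\big),
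\qquad h=A_N|x|^{2-N}+b .
$$
As $h$ is harmonic away from $0$, the number $\mathcal P(h,B_r(0))$ does not depend on $r$. Letting $r\to0$
we see that it is $-\frac12(N-2)^2|\mathbb S^{N-1}|A_Nb(0)<0$. This proves \eqref{poh2}. Multiplying by
$\nabla u_n$ instead gives \eqref{poh1}, because
$\int_{\partial B_n}(|\nabla u_n|^2+F_n)\le C\sigma_n/r_n$.
\end{pf}

\subsection{Values of $\la$ close to the Hardy constant}
Here the hypotheses are
\begin{itemize}
\item[$(N1)$] $k(x)$ and $k(x/|x|^2)$ extend to positive functions of class $C^2$ on $\RN$;
\item[$(N2)$] if $N\ge5$, then $(N-4)|x|^2\Delta k(x)+2(N-1)(N-2)k(x)>0$ at every critical point $x$
of $k$.
\end{itemize}
We pass to the cylinder $\R\times\mathbb S^{N-1}$ by setting $x=e^t\vartheta$,
$v(t,\vartheta)=|x|^{\frac{N-2}2}u(x)$ and $K(t,\vartheta)=k(x)$. A solution of \eqref{P} gives a positive $H^1$
solution of
\begin{equation}\label{cyl}
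-\Delta v+\eps^2v=Kv^p,\qquad\eps=\sqrt{\Lambda_N-\la}.
\end{equation}
By fact (3), $v\to0$ as $|t|\to\infty$. If a bar denotes the mean over $\mathbb S^{N-1}$, then
\begin{equation}\label{mean}
\overline v(t)=\frac1{2\eps}\int_\R e^{-\eps|t-s|}\,\overline{Kv^p}(s)\,ds .
\end{equation}

\begin{Lemma}\label{lm:bound}
Assume $(N1)$ and $(N2)$. If $u_n$ solves \eqref{P} with $\la_n\to\Lambda_N$, then the corresponding
functions $v_n$ are uniformly bounded.
\end{Lemma}
\begin{pf}
Suppose that $\max v_n\to\infty$. After a dilation and a multiplication by a constant, we may assume
that the maximum is attained at a point $x_n\to x_0$ with $|x_n|=1$, and that the new coefficient $k_n$
satisfies $k_n(x_n)=1$. By $(N1)$, a subsequence of $k_n$ converges in $C^2_{loc}(\RN\setminus\{0\})$ to a
function $k_\infty$, which is either constant or a positive multiple of a dilate of $k$. In both cases
$k_\infty$ satisfies $(N2)$.

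The Harnack inequality on the ball of center $x_n$ and radius $u_n(x_n)^{-2/(N-2)}$ shows that the
integral of $u_n^p$ over this ball is at least $c/u_n(x_n)$. By \eqref{mean},
$\overline v_n\ge c/(\eps_nu_n(x_n))$ on $[-1,1]$. Since $u_n\ge G*(\la_n|x|^{-2}u_n)$, we get
$u_n(x_n)u_n\ge c/\eps_n$ in $B_2(0)$. Thus Lemma \ref{lm:blow} applies, with $d=1/6$ and condition $(A)$.

By dominated convergence, $\int_{B_n}u_n^q\to S^{N/2}$, $\int_{B_n}|x-x_n|u_n^q=O(\mu_n)$ and
$\int_{B_n}(x-x_n)u_n^q=o(\mu_n)$. Also $\int_{B_n}u_n^2=O(\mu_n)$. Hence \eqref{poh1} gives
\begin{equation}\label{gradk}
|\nabla k_n(x_n)|\le C(\mu_n+\sigma_n/r_n).
\end{equation}
Expand $\nabla k_n$ at $x_n$ in \eqref{poh2}. By \eqref{gradk} the constant term contributes
$o(\mu_n^2)+o(\sigma_n)$, so
\begin{equation}\label{balance}
\mu_n^2\Big(\frac{\Delta k_\infty(x_0)}{Nq}\int|x|^2U_{1,0}^q+o(1)\Big)+(\Lambda_N+o(1))\int_{B_n}u_n^2\le-c\,\sigma_n .
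\end{equation}
In particular $\sigma_n\le C\mu_n^2$. For $N=3,4$ this is false, since $r_n\to0$.

For $N\ge5$ it gives $\sigma_n/r_n\to0$, so $\nabla k_\infty(x_0)=0$ by \eqref{gradk}. Moreover
$\mu_n^{-2}\int_{B_n}u_n^2\to\int U_{1,0}^2$, and a computation with the Beta function gives
$$
\int|x|^2U_{1,0}^q=\frac{N^2(N-4)}{4(N-1)}\int U_{1,0}^2 .
$$
Then \eqref{balance} implies $(N-4)\Delta k_\infty(x_0)+2(N-1)(N-2)\le0$. As $|x_0|=k_\infty(x_0)=1$, this
contradicts $(N2)$.
\end{pf}

\begin{Theorem}\label{th:non1}
Assume $(N1)$, $(N2)$ and $k(0)\ne k(\infty)$. Then there exists $\la_2<\Lambda_N$ such that \eqref{P} has
no solution for $\la_2<\la<\Lambda_N$.
\end{Theorem}
\begin{pf}
Otherwise there are solutions $v_n$ of \eqref{cyl} with $\eps_n\to0$. They are uniformly bounded by Lemma
\ref{lm:bound}, hence uniformly Lipschitz. By \eqref{mean}, $\int_{t-1}^{t+1}\overline{v_n^p}\le C\eps_n$ for
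all $t$. Therefore $v_n\to0$ uniformly.

We claim that $\sup|\nabla\log v_n|\to0$. Take any points $(t_n,\vartheta_n)$. The functions
$v_n(t_n+\cdot,\cdot)/v_n(t_n,\vartheta_n)$ solve linear equations whose potentials tend to zero uniformly. By
the Harnack inequality a subsequence converges in $C^1_{loc}$ to a positive harmonic function on the
cylinder. The spherical mean of the limit is affine and positive, hence constant. So the limit is
bounded, again by Harnack, and an expansion in spherical harmonics shows that it is constant. This
proves the claim.

Since $v_n\in H^1\cap L^\infty$, the equation gives $v_n\in H^2$. Testing it with $\partial_tv_n$ we obtain
$\int\partial_tK\,v_n^q=0$. Divide by $v_n(0,\vartheta_0)^q$, with $\vartheta_0$ fixed. By $(N1)$,
$|\partial_tK|\le Ce^{-|t|}$, so the claim allows us to use dominated convergence. We find
$$
0=\int_{\R\times\mathbb S^{N-1}}\partial_tK=|\mathbb S^{N-1}|\,(k(\infty)-k(0)),
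$$
a contradiction.
\end{pf}

\section{Isolated maximum points: existence and multiplicity}

From now on $k$ may change sign, unless we say otherwise. For a set $\Cc$ let
$\Cc_\delta=\{x:\dist(x,\Cc)\le\delta\}$.

\begin{Definition}\label{def:peak}
A nonempty compact set $\Cc\subset\RN\setminus\{0\}$ is a peak of $k$, of height $M>0$, if
\begin{itemize}
\item[$(P1)$] $k=M$ on $\Cc$, and $k<M$ on $\Cc_\delta\setminus\Cc$ for some $\delta>0$;
\item[$(P2)$] $\displaystyle\int\frac{M-k(x)}{|x-a|^{2N}}\,dx\in(0,+\infty]$ for every $a\in\Cc$.
\end{itemize}
To a peak we associate the level $\tilde c=\frac1NS^{N/2}M^{-\frac{N-2}2}$ and the function
$$
\Gamma(\mu,y)=\int(M-k)\,U_{\mu,y}^q .
$$
\end{Definition}
Condition $(P2)$ follows from $(P1)$ if $M=\sup k$. It also holds if $\Cc=\{a\}$ and $M-k(x)\ge c|x-a|^N$
near $a$. If $k\ge0$ satisfies \eqref{K0}, then $\Cc(k)$ is a peak, and so is each of its isolated
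points.

\begin{Definition}\label{def:conc}
Solutions $u_n$ of \eqref{P} with $\la_n\to0$ concentrate at the distinct points $a_1,\dots,a_m$, where
$k(a_j)>0$, if there are $(\mu_{j,n},y_{j,n})\to(0,a_j)$ such that
$$
\Big\|u_n-\sum_{j=1}^mk(a_j)^{-\frac{N-2}4}U_{\mu_{j,n},y_{j,n}}\Big\|\to0 .
$$
\end{Definition}
For one point this implies the convergence of $|\nabla u_n|^2$ and $u_n^q$ to Dirac masses stated in
\cite[Theorem 3.13]{AFP}.

We work with the functional
$$
J(u)=J_\la(u)=\frac12\|u\|^2-\frac\la2H(u)-\frac1q\int k\,u_+^q,
$$
and identify $J'(u)$ with an element of $\dob$. The second derivative $J''$ is bounded and uniformly
continuous on bounded sets, uniformly in $\la$. A nonzero critical point of $J$ solves \eqref{P}. Indeed,
testing with $u_-$ gives $u\ge0$, and the strong maximum principle applies in $\RN\setminus\{0\}$.

\subsection{The reduced energy}
Fix pairwise disjoint peaks $\Cc^1,\dots,\Cc^m$, with associated $M_j$, $\tilde c_j$ and $\Gamma_j$. In this
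subsection they need not be points. Choose $\delta_0\in(0,1)$ such that the sets
$\Omega_j=\Cc^j_{2\delta_0}$ are disjoint, do not contain $0$, and $0<k<M_j$ in $\Omega_j\setminus\Cc^j$. For
$\delta\le\delta_0$ let
$$
D_j=(0,\delta]\times\Cc^j_\delta .
$$
We call {\it outer boundary} of $D_j$ the part where $\mu=\delta$ or $\dist(y,\Cc^j)=\delta$. The constants
in this subsection do not depend on $\delta$ and $\la$, as long as these are small. For $(\mu,y)\in D_j$,
\begin{equation}\label{tail}
U_{\mu,y}\le C\mu^{\frac{N-2}2}(1+|x|)^{2-N}\ \text{ outside }\Omega_j,\qquad
\int U_{\mu,y}^p+\int_{\Omega_j}U_{\mu,y}\le C\mu^{\frac{N-2}2}.
\end{equation}

\begin{Lemma}\label{lm:Gamma}
For small $\delta$ the following statements hold.
\begin{itemize}
\item[(a)] $c\,\omega(\mu)\le H(U_{\mu,y})\le C\omega(\mu)$ in $D_j$.
\item[(b)] $\mu^N+\int|M_j-k|U_{\mu,y}^q\le C\,\Gamma_j(\mu,y)$ in $D_j$.
\item[(c)] $\Gamma_j$ extends continuously to $\overline D_j$ and vanishes exactly on $\{0\}\times\Cc^j$. In
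particular its infimum on the outer boundary is positive.
\item[(d)] If $M_j-k(x)=o(\omega(\dist(x,\Cc^j)))$ as $\dist(x,\Cc^j)\to0$, then
$\Gamma_j(\mu,a)=o(\omega(\mu))$ as $\mu\to0$, uniformly for $a\in\Cc^j$.
\end{itemize}
\end{Lemma}
\begin{pf}
The contribution of $B_{\delta_0}(y)$ to $H(U_{\mu,y})$ is comparable to
$\mu^2\int_{|x|<\delta_0/\mu}U_{1,0}^2$, hence to $\omega(\mu)$. The rest is at most
$C\mu^{N-2}\le C\omega(\mu)$. This is (a).

The negative part of $M_j-k$ is bounded and vanishes in $\Omega_j$. Let $(\mu,y)\to(0,a)$ with $a\in\Cc^j$.
Fatou's lemma for the positive part and dominated convergence for the negative part give
$$
\liminf\mu^{-N}\Gamma_j(\mu,y)\ge A_N^q\int\frac{M_j-k}{|x-a|^{2N}}>0 .
$$
By compactness of $\Cc^j$, $\Gamma_j\ge c\mu^N$ in $D_j$ for small $\delta$. Since
$\int(M_j-k)_-U_{\mu,y}^q\le C\mu^N$, we get (b). The extension in (c) is $\Gamma_j(0,y)=M_j-k(y)$, and its zero
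set is given by (b) and $(P1)$.

Finally, under the assumption of (d), for every $\eps>0$ and $a\in\Cc^j$,
$$
\Gamma_j(\mu,a)\le\eps\int\omega(\mu|x|)U_{1,0}^q+C_\eps\mu^N\le\eps\,\omega(\mu)\int(1+|x|)^2U_{1,0}^q+C_\eps\mu^N .
$$
The last integral is finite and $\mu^N=o(\omega(\mu))$.
\end{pf}

For a nonempty $I\subset\{1,\dots,m\}$ let $D_I=\prod_{j\in I}D_j$. Given $\xi=(\mu_j,y_j)_{j\in I}\in D_I$, put
$$
U_j=U_{\mu_j,y_j},\qquad \alpha_j=M_j^{-\frac{N-2}4},\qquad z_j=\alpha_jU_j,\qquad z_\xi=\sum_{j\in I}z_j,
$$
and write $\Gamma_j$ for $\Gamma_j(\mu_j,y_j)$. Let $Z_{j0},\dots,Z_{jN}$ be $\mu_j$ times the derivatives of $U_j$ with
respect to $\mu_j$ and to the components of $y_j$. Then $|Z_{jl}|\le CU_j$. Let $T_\xi$ be the span of all the
$Z_{jl}$, $j\in I$, and let $P_\xi$ be the orthogonal projection of $\dob$ onto $T_\xi^\perp$.

\begin{Lemma}\label{lm:approx}
Let $\xi\in D_I$ and $s=\max_{j\in I}\mu_j^{(N-2)/2}$. Then
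\begin{gather}
J(z_j)=\tilde c_j+\frac{\alpha_j^q}q\Gamma_j-\frac{\la\alpha_j^2}2H(U_j),\qquad
\|J'(z_j)\|^2\le C\big(\Gamma_j^{1+\frac2N}+\la^2\omega(\mu_j)\big),\label{one}\\
\Big|J(z_\xi)-\sum_{j\in I}J(z_j)\Big|\le Cs^2,\qquad\Big\|J'(z_\xi)-\sum_{j\in I}J'(z_j)\Big\|\le Cs .\label{many}
\end{gather}
The Gram matrix of the $Z_{jl}$ differs by $O(s^2)$ from a fixed positive diagonal matrix.
\end{Lemma}
\begin{pf}
Since $-\Delta z_j=M_jz_j^p$, we have the formula for $J(z_j)$ and the bound
$$\|J'(z_j)\|\le C\|(M_j-k)U_j^p\|_{q'}+C\la H(U_j)^{1/2}.$$
As $|M_j-k|^{q'}\le C|M_j-k|$ and $2/q'=1+2/N$, Lemma \ref{lm:Gamma} gives \eqref{one}.

In $\Omega_j$ we have $z_i\le Cs$ for $i\ne j$. Hence, in $\Omega_j$,
$$
\Big|z_\xi^q-\sum_iz_i^q\Big|+\sum_{i\ne l}z_i^pz_l\le C(sz_j^p+s^q),\qquad
\Big|z_\xi^p-\sum_iz_i^p\Big|\le C(sz_j^{p-1}+s^p).
$$
Outside these sets, $z_\xi\le Cs(1+|x|)^{2-N}$. Integrating by means of \eqref{tail}, we see that the
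first expression has integral $O(s^2)$ over $\RN$ and that the second has $L^{q'}$ norm $O(s)$. In the same
way $\int|x|^{-2}z_iz_l=O(s^2)$ for $i\ne l$. Since $\langle z_i,z_l\rangle=M_i\int z_i^pz_l$, we obtain
\eqref{many}. For fixed $j$ the $Z_{jl}$ are orthogonal and have constant norms, while
$|\langle Z_{ih},Z_{jl}\rangle|\le C\int U_i^pU_j=O(s^2)$ for $i\ne j$.
\end{pf}

By Lemma \ref{lm:Gamma}(c), $\sup_{D_j}\Gamma_j\to0$ as $\delta\to0$. So \eqref{one} implies that, for any fixed
$L>0$ and for $\delta$ and $\la$ small,
\begin{equation}\label{two}
\tilde c_j+c\,\Gamma_j-C\la\omega(\mu_j)\le J(z_j)\pm L\|J'(z_j)\|^2\le\tilde c_j+C\,\Gamma_j-c\la\omega(\mu_j).
\end{equation}
Also, $\sup_{D_I}\|J'(z_\xi)\|\to0$ as $\delta,\la\to0$.

\begin{Lemma}\label{lm:red}
There is $\rho>0$ such that, for $\delta$ and $\la$ small and $\xi\in D_I$, there exists a unique
$w_\xi\in T_\xi^\perp$ with $\|w_\xi\|\le\rho$ and $J'(z_\xi+w_\xi)\in T_\xi$. Set $u_\xi=z_\xi+w_\xi$ and
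$\Phi_I(\xi)=J(u_\xi)$.
\begin{itemize}
\item[(a)] If $v,v'\in T_\xi^\perp$ have norm at most $\rho$, then
$$\|v-v'\|\le C\|P_\xi(J'(z_\xi+v)-J'(z_\xi+v'))\|.$$
In particular $\|w_\xi\|\le C\|J'(z_\xi)\|\le\rho/2$.
\item[(b)] $\Phi_I$ is of class $C^1$, and $u_\xi$ solves \eqref{P} if $\xi$ is an interior critical point of $\Phi_I$.
\item[(c)] If $\|u-z_\xi\|\le\rho$ and $\tau=\|(\mathrm{Id}-P_\xi)(u-z_\xi)\|$, then
$$
|\Phi_I(\xi)-J(u)|\le C\big(\|P_\xi J'(u)\|^2+\tau\|J'(u)\|+\tau^2\big).
$$
\end{itemize}
\end{Lemma}
\begin{pf}
We first show that there is $\kappa>0$ with $\|P_\xi J''(z_\xi)v\|\ge\kappa\|v\|$ on $T_\xi^\perp$, for $\delta$ and $\la$
small. If not, there are $\delta_n,\la_n\to0$, points $\xi_n$ and unit vectors $v_n\in T_{\xi_n}^\perp$ with
$P_{\xi_n}J''(z_{\xi_n})v_n\to0$. Consider the selfadjoint operators
$$
L_nv=v-p(-\Delta)^{-1}\Big(\sum_jU_j^{p-1}v\Big).
$$
By \eqref{tail} and the continuity of $k$, we have $kz_{\xi_n}^{p-1}-\sum_jU_j^{p-1}\to0$ in $L^{N/2}$. So
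$J''(z_{\xi_n})-L_n\to0$ in norm. Also $L_nZ_{jl}\to0$, so that $\langle L_nv_n,Z_{jl}\rangle\to0$. It follows that
$L_nv_n\to0$. For each $j$, any weak limit of $\mu_j^{(N-2)/2}v_n(y_j+\mu_j\,\cdot)$ solves
$-\Delta v=pU_{1,0}^{p-1}v$ and is orthogonal to the solutions listed in fact (2). Hence it is zero, and
$\int U_j^{p-1}v_n^2\to0$. Then $\langle L_nv_n,v_n\rangle\to1$, a contradiction.

Being selfadjoint, $P_\xi J''(z_\xi)$ is therefore invertible on $T_\xi^\perp$. Choose $\rho$ such that
$\|J''(z_\xi+v)-J''(z_\xi)\|\le\kappa/2$ for $\|v\|\le\rho$. This gives (a). It also shows that
$$v\mapsto v-(P_\xi J''(z_\xi))^{-1}P_\xi J'(z_\xi+v)$$
is a contraction of the ball of radius $\rho$ in $T_\xi^\perp$ when $\|J'(z_\xi)\|$ is small. Its fixed point is
$w_\xi$, which is of class $C^1$ in $\xi$ by the implicit function theorem.

Let $\xi$ be a critical point of $\Phi_I$ and write $J'(u_\xi)=\sum\beta_{ih}Z_{ih}$. Let $\partial_{jl}$ be the
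derivative, with the factor $\mu_j$, which defines $Z_{jl}$. Differentiating $\Phi_I$ and the relations
$\langle Z_{ih},w_\xi\rangle=0$, we find
$$
\sum_{i,h}\beta_{ih}\big(\alpha_j\langle Z_{ih},Z_{jl}\rangle-\langle\partial_{jl}Z_{ih},w_\xi\rangle\big)=0\quad\text{for all }j,l.
$$
As $\|\partial_{jl}Z_{ih}\|\le C$ and $w_\xi$ is small, all the $\beta_{ih}$ vanish. This proves (b).

For (c), let $\hat u=z_\xi+P_\xi(u-z_\xi)$. Then $|J(u)-J(\hat u)|\le\tau\|J'(u)\|+C\tau^2$. Since $J'(u_\xi)$ is
orthogonal to $\hat u-u_\xi$, part (a) gives
$$
|J(\hat u)-J(u_\xi)|\le C\|\hat u-u_\xi\|^2\le C\|P_\xi J'(\hat u)\|^2\le C(\|P_\xi J'(u)\|+\tau)^2 .
$$
Adding the two bounds we conclude.
\end{pf}

For a single peak we drop the indices. Part (c) with $u=z_\xi$, together with \eqref{two}, gives the basic
estimate
\begin{equation}\label{key}
c\,\Gamma(\mu,y)-C\la\,\omega(\mu)\le\Phi(\mu,y)-\tilde c\le C\,\Gamma(\mu,y)-c\la\,\omega(\mu)\qquad\text{in }D.
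\end{equation}

\begin{Lemma}\label{lm:W}
Consider one peak $\Cc$ and fix a small $\delta$. For small $\la$, the set
$W_\la=\{\xi\in D:\Phi(\xi)<\tilde c\}$ is open in $\R^{N+1}$, and $\{\Phi\le b\}$ is compact for every
$b<\tilde c$. As $\la\to0$, the quantities $\mu$, $\dist(y,\Cc)$ and $\|w_\xi\|$ tend to zero uniformly for
$\xi=(\mu,y)\in W_\la$.
\end{Lemma}
\begin{pf}
By \eqref{key}, $\Gamma\le C\la$ in $W_\la$. By Lemma \ref{lm:Gamma}(c), $W_\la$ does not meet the outer boundary
for small $\la$, and it shrinks to $\{0\}\times\Cc$. The assertion on $w_\xi$ follows from \eqref{one} and Lemma
\ref{lm:red}(a). Finally, on $\{\Phi\le b\}$ we have $C\la\omega(\mu)\ge\tilde c-b$, so $\mu$ stays away from zero.
\end{pf}

\subsection{Existence}
For a peak reduced to a point $a$, the exact flatness condition is
$$
(F)\qquad\liminf_{(\mu,y)\to(0,a)}\frac{\Gamma(\mu,y)}{\omega(\mu)}=0 .
$$
By Lemma \ref{lm:Gamma}(d), it holds whenever $k(a)-k(x)=o(\omega(|x-a|))$.

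\begin{Theorem}\label{th:iff}
Let $\{a\}$ be a peak of $k$. The following statements are equivalent.
\begin{itemize}
\item[i)] Condition $(F)$ holds.
\item[ii)] For every small $\la$, problem \eqref{P} has a solution $u_\la$ with $J_\la(u_\la)<\tilde c$, and
these solutions concentrate at $a$ as $\la\to0$.
\item[iii)] Such solutions exist along some sequence $\la_n\to0$.
\end{itemize}
If $k$ is of class $C^2$ near $a$, they are also equivalent to each of the following.
\begin{itemize}
\item[iv)] Some sequence of solutions with $\la_n\to0$ concentrates at $a$.
\item[v)] $N\le4$, or $\Delta k(a)=0$.
\end{itemize}
\end{Theorem}
\begin{pf}
If $(F)$ holds, then $W_\la\ne\emptyset$ by \eqref{key}. By Lemma \ref{lm:W}, $\Phi$ attains its minimum at an
interior point, and the corresponding solutions concentrate at $a$. So i) implies ii), which implies iii).

Let $u_n$ concentrate at $a$, with parameters $(\mu_n',y_n')$. Minimize $\|u_n-z_{(\mu,y)}\|$ over the set
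$|\mu-\mu_n'|+|y-y_n'|\le\mu_n'/2$. For large $n$ a minimum point $\xi_n=(\mu_n,y_n)$ is interior, so
$u_n-z_{\xi_n}\in T_{\xi_n}^\perp$. By the uniqueness in Lemma \ref{lm:red}, $u_n=u_{\xi_n}$. If
$J(u_n)<\tilde c$, then \eqref{key} gives $\Gamma(\xi_n)\le C\la_n\omega(\mu_n)$. Thus iii) implies i).

Now let $k$ be of class $C^2$ near $a$. The Hessian at $a$ is negative semidefinite, so it vanishes if
$\Delta k(a)=0$. Hence v) implies $k(a)-k(x)=o(\omega(|x-a|))$, and therefore i). It remains to show that iv)
implies v).

Let $N\ge5$, take $u_n$ and $\xi_n$ as above, and drop the index $n$. Put $U=U_{\mu,y}$, $Z=\mu\partial_\mu U$ and
$\zeta=k(y)^{-(N-2)/4}U$. We have $|k(x)-k(y)|\le|\nabla k(y)||x-y|+C|x-y|^2$ in $\RN$, and $\nabla k(y)\to0$. Hence
$$
\|J'(\zeta)\|+\|J''(\zeta)Z\|\le C\|(k-k(y))U^p\|_{q'}+C\la H(U)^{1/2}=o(\mu).
$$
Since $U\in T_\xi^\perp$, Lemma \ref{lm:red}(a) shows that $v=u-\zeta$ satisfies $\|v\|=o(\mu)$. From the inequality
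$$\big|(\zeta+v)_+^p-\zeta^p-p\zeta^{p-1}v\big|\,\zeta\le C(\zeta^{p-1}v^2+|v|^q)$$
we obtain
$$
0=\langle J'(u),Z\rangle=\langle J'(\zeta),Z\rangle+\langle J''(\zeta)Z,v\rangle+O(\|v\|^2)=\langle J'(\zeta),Z\rangle+o(\mu^2).
$$
The Hardy term in $\langle J'(\zeta),Z\rangle$ is $O(\la\mu^2)$. Therefore $\int(k-k(y))U^pZ=o(\mu^2)$. On the other
hand, Taylor's formula and the radial symmetry of $U^pZ$ about $y$ give
$$
\int(k-k(y))U^pZ=\mu^2\Big(\frac{\Delta k(a)}{Nq}\int|x|^2U_{1,0}^q+o(1)\Big).
$$
So $\Delta k(a)=0$.
\end{pf}

The last implication is a balance condition of a type well known in blow-up analysis; compare \cite{Li},
\cite{FP} and \cite{DT}. For a model family, Theorems \ref{th:non0} and \ref{th:iff} decide solvability for
every exponent.

\begin{Corollary}\label{cor:model}
Let $k(x)=(1-|x-a|^\theta)_+$ with $|a|>1$ and $\theta>0$. Problem \eqref{P} has a solution for every small
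$\la$ in the cases
$$
N=3,\ \theta>1;\qquad N=4,\ \theta\ge2;\qquad N\ge5,\ \theta>2 .
$$
In all other cases it has no solution for any small $\la$.
\end{Corollary}
\begin{pf}
In the listed cases $r^\theta=o(\omega(r))$ as $r\to0$. In the others $r^\theta\ge c\,\omega(r)$ on $(0,1]$, and $(N0)$ holds.
\end{pf}

\subsection{Multiplicity}
We now superpose bubbles. Let $a_1,\dots,a_m$ be distinct points of $\RN\setminus\{0\}$ such that
$$
(G)\qquad k(a_j)>0\quad\text{and}\quad\lim_{x\to a_j}\frac{k(a_j)-k(x)}{|x-a_j|^{N-2}}=+\infty,\qquad j=1,\dots,m .
$$
Then each $\{a_j\}$ is a peak; the heights may be different. We assume that each of them satisfies $(F)$.
By Lemma \ref{lm:Gamma}(b), $\Gamma_j(\mu,y)\ge c\mu^{-N}\int_{B_\mu(y)}|M_j-k|$. So $(G)$ gives
\begin{equation}\label{growth}
\mu^{N-2}=o(\Gamma_j(\mu,y))\qquad\text{as }(\mu,y)\to(0,a_j).
\end{equation}
Consequently the errors in \eqref{many} can be absorbed. Lemma \ref{lm:red}(c) and \eqref{two} yield, for
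$\delta$ and $\la$ small,
\begin{equation}\label{lower}
\Phi_I(\xi)\ge\sum_{j\in I}(\tilde c_j+c\,\Gamma_j)-C\la .
\end{equation}
We fix such a $\delta$ and set $c_I=\inf_{D_I}\Phi_I$ and $c_\emptyset=0$. The bubbles may have very different
scales, so we compare $c_I$ with the levels of the subsets of $I$ instead of estimating it directly.

\begin{Lemma}\label{lm:strict}
Let $\la$ be small, $j\in I$ and $I'=I\setminus\{j\}$. Suppose that $I'$ is empty, or that $c_{I'}$ is attained
at an interior point $\xi'$. Then $c_I<c_{I'}+\tilde c_j$.
\end{Lemma}
\begin{pf}
If $I'$ is empty this follows from $(F)$ and \eqref{key}. Otherwise $u=u_{\xi'}$ solves \eqref{P}. We keep $\la$
fixed and let $(\mu,y)=(\mu_j,y_j)\to(0,a_j)$ along a sequence with $\Gamma_j=o(\omega(\mu))$. By \eqref{growth},
also $\mu^{N-2}=o(\omega(\mu))$. Put $z=z_j$ and $\xi=(\xi',\mu,y)$. Let $B\subset\Omega_j$ be a small ball centered at
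$a_j$, to be fixed below. The constants implicit in $O(\cdot)$ may depend on $u$ and $B$.

We apply Lemma \ref{lm:red}(c) to $u+z$. The function $u+z-z_\xi=w_{\xi'}$ is orthogonal to $T_{\xi'}$ and bounded
in $\Omega_j$. By \eqref{tail},
$$|\langle w_{\xi'},Z_{jl}\rangle|\le C\int U_j^p|w_{\xi'}|=O(\mu^{\frac{N-2}2}),$$
so $\tau^2=O(\mu^{N-2})$. Define
$$
E=(u+z)^p-u^p-z^p,\qquad R=\int_0^z\big((u+t)^p-u^p-t^p\big)\,dt .
$$
Since $J'(u)=0$, we have
$$J(u+z)=J(u)+J(z)-\int kR,\qquad J'(u+z)=J'(z)-(-\Delta)^{-1}(kE).$$
Therefore
\begin{equation}\label{add}
\Phi_I(\xi)\le c_{I'}+J(z)+C\|J'(z)\|^2-\int kR+C\|E\|_{q'}^2+O(\mu^{N-2}).
\end{equation}

By homogeneity, $E$ is comparable to $\min\{u,z\}(u+z)^{p-1}$, and hence $R$ is comparable to $zE$. As
$\|z\|_{L^q(\RN\setminus B)}=O(\mu^{(N-2)/2})$, the complement of $B$ contributes $O(\mu^{N-2})$ to the terms
containing $R$ and $E$. Next, with $\gamma=\min\{1,p-1\}$ we have $E/z\le Cu^\gamma(u+z)^{p-1-\gamma}$. Since $k\ge c$ in
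$\Omega_j$, H\"older's inequality gives
$$
\|E\|_{L^{q'}(B)}^2\le\|E/z\|_{L^{N/2}(B)}\int_BzE\le C\|u\|_{L^q(B)}^\gamma\int_BkR .
$$
If $B$ is small enough, its contribution to $-\int kR+C\|E\|_{q'}^2$ is thus nonpositive. From \eqref{add} and
\eqref{two} we conclude that
$$
\Phi_I(\xi)\le c_{I'}+\tilde c_j-c\la\omega(\mu)+o(\omega(\mu)),
$$
which proves the lemma.
\end{pf}

\begin{Lemma}\label{lm:split}
Let $\la$ be small. Let $\xi^n\in D_I$ converge to a point $\xi\in\overline D_I$, and let
$I'=\{j\in I:\mu_j>0\}$. Then $\liminf\Phi_I(\xi^n)\ge c_{I'}+\sum_{j\in I\setminus I'}\tilde c_j$.
\end{Lemma}
\begin{pf}
Let $\xi'\in D_{I'}$ consist of the components of $\xi$ with index in $I'$. If $I'$ is empty, put
$u_{\xi'}=w_{\xi'}=0$. The sums below are over $j\in I\setminus I'$. For these indices $z_j^n$ and $Z_{jl}^n$ tend to
zero weakly and almost everywhere. Let $v_n=u_{\xi'}+\sum z_j^n$. Then $v_n-z_{\xi^n}\to w_{\xi'}$ strongly, so
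Lemma \ref{lm:red}(c) applies to $v_n$, with $\tau\to0$. By the Brezis--Lieb lemma and \eqref{many},
$$
J(v_n)=J(u_{\xi'})+\sum J(z_j^n)+o(1),\qquad J'(v_n)=J'(u_{\xi'})+\sum J'(z_j^n)+o(1).
$$
Moreover $P_{\xi^n}J'(u_{\xi'})\to0$, because $J'(u_{\xi'})\in T_{\xi'}$. Hence
$$
\Phi_I(\xi^n)\ge c_{I'}+\sum\big(J(z_j^n)-C\|J'(z_j^n)\|^2\big)+o(1).
$$
We conclude by \eqref{two}, since $\omega(\mu_j^n)\to0$.
\end{pf}

\begin{Theorem}\label{th:multi}
Assume that $a_1,\dots,a_m$ satisfy $(G)$ and $(F)$. Then, for all small $\la$, problem \eqref{P} has at least
$2^m-1$ solutions. More precisely, for each nonempty $I\subset\{1,\dots,m\}$ there is a solution which
concentrates at the points $a_j$, $j\in I$, as $\la\to0$. This applies in particular if $a_j\neq0$, $k(a_j)>0$ and
$$c|x-a_j|^{\theta_j}\le k(a_j)-k(x)\le C|x-a_j|^{\theta_j}\ \text{ near }a_j,\qquad 2<\theta_j<N-2 .$$
\end{Theorem}
\begin{pf}
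By \eqref{lower} and Lemma \ref{lm:Gamma}(c), we can take $\la$ so small that $\Phi_I>\sum_{j\in I}\tilde c_j$ whenever some
component of $\xi$ lies on the outer boundary. We prove by induction on the cardinality of $I$ that $c_I$ is
attained at an interior point. If this holds for all nonempty proper subsets of $I$, repeated use of Lemma
\ref{lm:strict} gives
$$
c_I<c_{I'}+\sum_{j\in I\setminus I'}\tilde c_j\qquad\text{for every }I'\subsetneq I .
$$
By Lemma \ref{lm:split}, a minimizing sequence has a limit point $\xi\in D_I$. Since
$\Phi_I(\xi)=c_I<\sum_{j\in I}\tilde c_j$, this point is interior, and $u_\xi$ solves \eqref{P}.

By \eqref{lower}, $\Gamma_j\le C\la$ at $\xi$. Hence $(\mu_j,y_j)\to(0,a_j)$ and $w_\xi\to0$ as $\la\to0$. This proves the
concentration, and shows that different sets $I$ give different solutions for small $\la$.
\end{pf}

Above the exponent $N-2$ the solutions with several bubbles disappear.

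\begin{Theorem}\label{th:nomulti}
Let $k\ge0$, and let $a_1,\dots,a_m$, $m\ge2$, be distinct points of $\RN\setminus\{0\}$. Suppose that
$k(x)=k(a_j)-\beta_j|x-a_j|^{\theta_j}$ near $a_j$, with $\beta_j>0$ and $\theta_j>N-2$. Then no sequence of
solutions with $\la_n\to0$ concentrates at $a_1,\dots,a_m$.
\end{Theorem}
\begin{pf}
Suppose that $u_n$ is such a sequence. Fix a small $d$, and let $x_n$ maximize $|x|^{\frac{N-2}2}u_n$ on
$\bigcup_j\overline B_{4d}(a_j)$. By fact (3), $u_n\to0$ locally uniformly away from $0,a_1,\dots,a_m$. So
$u_n(x_n)\to\infty$, and we may assume that $x_n\to a_1$. Moreover
$$u_n(x_n)\int_{B_d(a_2)}ku_n^p\ge c\int_{B_d(a_2)}u_n^q\ge c .$$
After multiplying $u_n$ by a constant, we can apply Lemma \ref{lm:blow} with $k_n=k/k(x_n)$ and condition $(B)$.

Let $\theta=\theta_1>1$ and $d_n=|x_n-a_1|$. By homogeneity, in $B_n$,
$$
|\nabla k_n(x)-\nabla k_n(x_n)|\le\tfrac12|\nabla k_n(x_n)|+C|x-x_n|^{\theta-1},
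$$
and $|\nabla k_n(x_n)|$ is comparable to $d_n^{\theta-1}$. Put $\theta'=\min\{\theta,N-1\}$. Since $u_n\le2U_{\mu_n,x_n}$ in $B_n$ and
$\int_{B_n}u_n^q\ge c$, we obtain
\begin{gather*}
d_n^{\theta-1}\le C\Big|\int_{B_n}\nabla k_n\,u_n^q\Big|+C\mu_n^{\theta'-1},\\
\Big|\int_{B_n}(x-x_n)\cdot\nabla k_n\,u_n^q\Big|\le C\mu_nd_n^{\theta-1}+C\mu_n^{\theta'}.
\end{gather*}
Now $\mu_n^{\theta'}=o(\sigma_n)$, because $\theta'>N-2$. By \eqref{poh1}, the last integral is therefore
$o(\la_n\int_{B_n}u_n^2+\sigma_n)$. This contradicts \eqref{poh2}, since $x\cdot x_n/|x|^4\ge c$ in $B_n$.
\end{pf}

\section{Compact sets of maxima: the category bound}

Let $\Cc$ be an arbitrary peak, of height $M$. Recall that $\cat_XY$ is the least number of closed sets,
contractible in $X$, which cover $Y$. We use the Lusternik--Schnirelman theorem in the following form, see
\cite{Pa}. If $\Phi$ is of class $C^1$ on an open set $W\subset\R^{N+1}$ and $\{\Phi\le b\}$ is compact for all
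$b<\tilde c$, then each of these sets contains at least $\cat_W\{\Phi\le b\}$ critical points. The flatness
hypothesis is now
$$
(F')\qquad\liminf_{\mu\to0}\ \max_{a\in\Cc}\frac{\Gamma(\mu,a)}{\omega(\mu)}=0 .
$$
We first check that different parameters give different functions.

\begin{Lemma}\label{lm:inj}
For $\delta$ and $\la$ small, the map $\xi\mapsto u_\xi$ is injective on $D$.
\end{Lemma}
\begin{pf}
If $u_\xi=u_{\xi'}$, then $g=z_\xi-z_{\xi'}=w_{\xi'}-w_\xi$ is small. Translations and dilations act by isometries of
$\dob$. After the one which sends $\xi$ to $(1,0)$, the point $\xi'$ is close to $(1,0)$, at a distance
comparable to $\|g\|$. By Taylor's formula, the distance of $g$ from each of $T_\xi$ and $T_{\xi'}$ is at most
$C\|g\|^2$. Hence
$$\|g\|^2=\langle g,w_{\xi'}-w_\xi\rangle\le C(\|w_\xi\|+\|w_{\xi'}\|)\|g\|^2 .$$
So $g=0$ and $\xi=\xi'$.
\end{pf}

The main result follows.

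\begin{Theorem}\label{th:cat}
Let $N\ge3$, let $k$ be bounded and continuous, and let $\Cc$ be a peak of $k$ of height $M$. Assume $(F')$,
which holds in particular if
\begin{equation}\label{flat}
M-k(x)=o\big(\omega(\dist(x,\Cc))\big)\qquad\text{as }\dist(x,\Cc)\to0 .
\end{equation}
Then for every $\delta>0$ there is $\la_0>0$ such that, for $0<\la<\la_0$, problem \eqref{P} has at least
$\cat_{\Cc_\delta}\Cc$ solutions with energy less than $\tilde c$. Every sequence of these solutions with
$\la_n\to0$ has a subsequence which concentrates at a point of $\Cc$.

In every dimension the statement becomes false if $o$ is replaced by $O$ in \eqref{flat}, even for a
nonnegative $k$ which satisfies \eqref{K0} and for $\Cc=\Cc(k)$.
\end{Theorem}
\begin{pf}
By Lemma \ref{lm:Gamma}(d), \eqref{flat} implies $(F')$. Decreasing $\delta$ does not decrease
$\cat_{\Cc_\delta}\Cc$. So we may assume that $\delta$, and then $\la$, are small enough for \eqref{key} and for Lemmas
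\ref{lm:W} and \ref{lm:inj}.

By $(F')$ and \eqref{key}, there is $\mu$ such that $\{\mu\}\times\Cc\subset W_\la$. Let $b<\tilde c$ be the maximum of $\Phi$
on this compact set. By Lemma \ref{lm:W}, $\Phi$ has at least
$$
\cat_{W_\la}\{\Phi\le b\}\ge\cat_{W_\la}(\{\mu\}\times\Cc)
$$
critical points in $W_\la$. If $Y\subset\Cc$ is closed and $\{\mu\}\times Y$ is contractible in $W_\la$, then composing
the contraction with the projection $(\mu,y)\mapsto y$ contracts $Y$ in $\Cc_\delta$. Hence
$\cat_{W_\la}(\{\mu\}\times\Cc)\ge\cat_{\Cc_\delta}\Cc$. By Lemmas \ref{lm:red}(b) and \ref{lm:inj}, the critical points
give distinct solutions of \eqref{P}. Their concentration follows from Lemma \ref{lm:W}.

For the last assertion take $k(x)=(1-\omega(|x-a|))_+$ with $|a|>1$. This function satisfies \eqref{K0}, its only
maximum point is $a$, and $1-k(x)=\omega(|x-a|)$ near $a$. Since $r\omega'(r)\ge\omega(r)$, it satisfies $(N0)$. By
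Theorem \ref{th:non0}, there is no solution for small $\la$.
\end{pf}

\begin{remark}
\
\begin{itemize}
\item[i)] Condition \eqref{K2} implies \eqref{flat}, so Theorems \ref{th:iff} and \ref{th:cat} contain Theorems
3.13 and 4.5 of \cite{AFP}. Solutions attached to disjoint peaks are distinct for small $\la$, so the lower
bounds add up, whatever the heights.
\item[ii)] Condition \eqref{flat} is automatic if $N=3$ and $k$ is $C^1$ near $\Cc$, or if $N=4$ and $k$ is
$C^{1,1}$ near $\Cc$. If $N\ge5$ and $k$ is $C^2$ near $\Cc$, it is equivalent to $\Delta k=0$ on $\Cc$.
\item[iii)] One cannot take $\la_0=\Lambda_N$. Given $a_1,\dots,a_m\ne0$, choose a smooth $\varphi:\RN\to[0,1]$
which equals $0$ near the origin, $\frac12$ near infinity and $1-|x-a_j|^4$ near $a_j$, and which takes the
value $1$ only at the points $a_j$. For small $\eps>0$, the function $k=1+\eps\varphi$ satisfies \eqref{K0},
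\eqref{K2}, $(N1)$ and $(N2)$. So \eqref{P} has at least $m$ solutions for $\la$ near $0$, and by Theorem
\ref{th:non1} it has none for $\la$ near $\Lambda_N$.
\item[iv)] We have not determined the largest admissible $\la_0$ for a given $k$. Nor have we treated the
exponent $\theta_j=N-2$, which separates Theorems \ref{th:multi} and \ref{th:nomulti}.
\end{itemize}
\end{remark}

\end{document}
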